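# Γ-sets model connective spectra, and infinite loop spaces are equational

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Watson's conjecture that set-valued functors on finite pointed sets carry a model structure whose fibrant objects are the inner-Kan Γ-sets and which is Quillen equivalent to special Γ-spaces. We also show that Γ-sets model all connective spectra, and that discrete Γ-rings model all connective ring spectra. The method gives a general theorem about coherent algebraic structures: the connected algebras over any pointed simplicial algebraic theory have the same homotopy theory as the connected simplicial algebras in an ordinary variety. In particular, connected $n$-fold loop spaces, for $1\le n\le\infty$, can be defined by operations and strict equations alone. For $n=\infty$ we give the equations.

## 1. Introduction

A *Γ-space* is a functor $Z$ from finite pointed sets to pointed simplicial sets with $Z(*)=*$. A *Γ-set* is such a functor with values in pointed sets. Base points are written $0$, and $\langle n\rangle=\{0,1,\dots,n\}$.

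The representable Γ-sets are $\Gamma^n(K)=K^n$. The *boundary* $\partial\Gamma^n$ consists of the tuples with a zero entry or two equal entries. The *inner horns* are
$$\Lambda^{m,n}=(\partial\Gamma^m\times\Gamma^n)\cup(\Gamma^m\times\partial\Gamma^n)\subset\Gamma^{m+n},\qquad m,n\ge1.$$
These are the horns of Watson [W]: $\Lambda^{m,n}$ is the union of the faces that do not merge coordinates from different blocks.

An *inner fibration* is a map with the right lifting property against the inner horn inclusions. A Γ-set $X$ is *inner-Kan* if $X\to *$ is an inner fibration. It is *Kan* if it also has fillers for the outer horn $\{(x,0)\}\cup\{(x,x)\}\subset\Gamma^2$.

### Previous results

Γ-spaces model connective spectra and $E_\infty$-spaces [Se, BF, BM]. Their monoids under the smash product model connective ring spectra [Ly, S1, MMSS]. Connective spectra also have models with no extra simplicial direction, such as symmetric monoidal categories [Th] and dendroidal sets [BN].

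Γ-sets are the basic objects of the absolute algebra of Connes and Consani [CC]. There they play the role of modules, and simplicial Γ-sets supply the derived category. Watson [W] proved that inner-Kan Γ-sets with suitably unique higher fillers are equivalent to symmetric monoidal groupoids. He conjectured that general inner-Kan Γ-sets are the fibrant objects of a model category for $E_\infty$-spaces. I know of no earlier result on this conjecture beyond that truncated case.

Loop spaces are modelled by simplicial groups, and connective $H\mathbb Z$-modules by simplicial abelian groups. These are ordinary equational theories. For $n\ge2$, the known algebraic theories describing $n$-fold loop spaces have non-discrete spaces of operations [Ma, BE, BCV]. Badzioch's rigidification theorem [Ba] makes algebras strict but does not change the theory.

### Results

The *homotopy theory* of a category with weak equivalences means its $\infty$-categorical localization. Special and stable equivalences are recalled in §2.

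**Theorem A.** *The category of Γ-sets has two left proper, combinatorial, symmetric monoidal model structures, both with cofibrations generated by the maps $\partial\Gamma^n\to\Gamma^n$.*

1. *In the first, the weak equivalences are the special equivalences and the fibrant objects are exactly the inner-Kan Γ-sets.*
2. *In the second, the weak equivalences are the stable equivalences and the fibrant objects are exactly the Kan Γ-sets.*

*In both, the fibrations between fibrant objects are the inner fibrations. The inclusion into Γ-spaces, with the corresponding model structure, is a strong symmetric monoidal left Quillen equivalence.*

Part 1 is Watson's conjecture. Part 2 shows in particular that every connective spectrum is represented by a Γ-set.

**Theorem B.** *Let $P$ be a symmetric operad in Γ-sets. The inclusion of $P$-algebras in Γ-sets into $P$-algebras in Γ-spaces is an equivalence of homotopy theories, for both special and stable equivalences. In particular, discrete Γ-rings with stable equivalences model all connective $E_1$-ring spectra.*

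A *pointed variety* is a class of algebras defined by finitary operations and equations, with a constant $0$ such that $\{0\}$ is always a subalgebra. A *pointed simplicial theory* is the analogue with spaces of operations (§7).

**Theorem C.** *For every pointed simplicial theory $T$ there is a pointed variety $\mathcal V$ such that connected $T$-algebras and connected simplicial $\mathcal V$-algebras have equivalent homotopy theories. The equivalence preserves underlying pointed homotopy types.*

*In particular, there is such a variety for connected $n$-fold loop spaces, for each $1\le n\le\infty$. There is also one for the $1$-connective modules over any connective ring spectrum.*

Connectedness cannot be dropped, because the free algebra on $S^0$ in a variety is discrete.

For infinite loop spaces the variety can be written down. Start with pointed sets. For each inner horn of terms, adjoin an operation together with the equations saying that it fills the horn. Repeat this countably often, and call the resulting variety $\mathbf E$. For example, the first step adjoins an operation with $x+0=x=0+x$. The second step adjoins an operation $w$ with
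$$w(0,y,z)=y+z,\quad w(x,0,z)=x+z,\quad w(x,y,0)=x+y,\quad w(x,y,y)=(y+y)+x.$$

**Theorem D.** *Connected simplicial $\mathbf E$-algebras model $1$-connective spectra, with the forgetful functor corresponding to $\Omega^\infty$. Thus a connected space is an infinite loop space if and only if it is weakly equivalent to a simplicial $\mathbf E$-algebra.*

All four results rest on Theorem 4.4: a Reedy fibrant Γ-space is equivalent to its Γ-set of vertices. The idea of passing to vertices comes from Joyal and Tierney's comparison of Segal spaces with quasi-categories [JT].

A simple example shows how a functor of sets can encode higher cells. For connected $K$, the simplicial set of finite pointed subsets of $K$ is a connected semilattice, so it is weakly contractible. Its quotient by $K$ is the value of a Γ-set at $K$, and it has the homotopy type of $\Sigma K$.

## 2. Conventions and quoted results

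We regard a Γ-space $Z$ as a simplicial Γ-set $q\mapsto Z_q$, and a Γ-set as a constant Γ-space. For a Γ-set $A$ we have $\operatorname{Map}(A,Z)_q=\operatorname{Hom}(A,Z_q)$. The inclusion of Γ-sets is left adjoint to $Z\mapsto Z_0$.

**Smash product** [Ly]. Day convolution makes Γ-sets a closed symmetric monoidal category with unit $\Gamma^1$. There is a natural isomorphism
$$(\Gamma^n\wedge X)(K)=X(K^n).\tag{2.1}$$
Γ-spaces are smashed degreewise. We write $\square$ for the pushout-product and put
$$I=\{\partial\Gamma^n\to\Gamma^n: n\ge1\}.$$

**The strict model structure** [BF, Theorem 3.5]. This is a proper, simplicial, combinatorial model structure on Γ-spaces with levelwise weak equivalences. Its generating cofibrations are the maps $i\,\square\,(\partial\Delta^q\to\Delta^q)_+$ with $i\in I$. Its generating trivial cofibrations are
$$J=\{\,i\,\square\,(\Lambda^q_k\to\Delta^q)_+ : i\in I\,\}.$$
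Thus $Z$ is strictly fibrant exactly when each map $\operatorname{Map}(\Gamma^n,Z)\to\operatorname{Map}(\partial\Gamma^n,Z)$ is a Kan fibration.

**The special and stable model structures** [BM; BF, §5]. The *special* structure is the left Bousfield localization of the strict structure at the maps $\Gamma^m\vee\Gamma^n\to\Gamma^m\times\Gamma^n$. Its fibrant objects are the strictly fibrant $Z$ that are *special*, meaning that $Z\langle m+n\rangle\to Z\langle m\rangle\times Z\langle n\rangle$ is a weak equivalence. It models $E_\infty$-spaces.

The *stable* structure is the further localization at the outer horn inclusion. Its fibrant objects are the strictly fibrant special $Z$ for which $\pi_0Z\langle1\rangle$ is a group. Such special Γ-spaces are called *very special*. Its weak equivalences are the maps inducing stable equivalences of spectra, and it models connective spectra.

In both localizations, a strict fibration between fibrant objects is a fibration [Hi, 3.3.16]. Both classes of weak equivalences are closed under homotopy colimits, which are computed levelwise. In particular:

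- they are closed under wedges and filtered colimits;
- pushouts along injections are homotopy pushouts;
- if each $Z_q\to Z'_q$ is a weak equivalence, then so is $Z\to Z'$.

**Evaluation on spaces.** Extend Γ-sets to all pointed sets by filtered colimits. For a pointed simplicial set $K$ put $Z(K)_q=Z_q(K_q)$. The functor $Z(-)$ preserves weak equivalences [BF, 4.9]. It also preserves connectedness, since a connected simplicial set is weakly equivalent to one with a single vertex.

Call $Z\to Z'$ a *conn-equivalence* if $Z(K)\to Z'(K)$ is a weak equivalence for all connected $K$. By the realization lemma for bisimplicial sets, levelwise equivalences are conn-equivalences. For the same reason, $Z\to Z'$ is a conn-equivalence if each $Z_q\to Z'_q$ is one.

## 3. Combinatorics of Γ-sets

### Cells

Let $L$ be a pointed subset of a finite pointed set $K$. Let $e_L:K\to K$ be the identity on $L$ and zero elsewhere. Then $X(L)$ is the fixed set of $e_L$ in $X(K)$, and $e_Le_{L'}=e_{L\cap L'}$. So each $x\in X(K)$ has a smallest $L$ with $x\in X(L)$, called its *support*.

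An element of $X\langle n\rangle$ is *nondegenerate* if its support is $\langle n\rangle$. An injection $A\to B$ is *normal* if, for each $n$, the group $\Sigma_n$ acts freely on the nondegenerate elements of $B\langle n\rangle\setminus A\langle n\rangle$. We call $B$ normal if $*\to B$ is normal.

The nondegenerate elements of $\Gamma^m\langle n\rangle$ are the surjections $\langle m\rangle\to\langle n\rangle$. So $\Gamma^m$ and its quotients by subobjects are normal. Any injection into a normal Γ-set is normal.

**Lemma 3.1.** *The normal injections form the saturated class generated by $I$.*

*Proof.* Given a normal injection $A\to B$, adjoin the missing orbits of nondegenerate elements in order of increasing $n$. Consider the step at which $x\in B\langle n\rangle$ is adjoined.

If $f:\langle n\rangle\to K$ is not injective, then $f_*x$ has smaller support and is already present. If $f$ is injective, it has a retraction, so $f_*x$ is new and its support is the image of $f$. For injective $f,g$, the equality $f_*x=g_*x$ therefore forces $g=f\sigma$ with $\sigma_*x=x$, and so $f=g$. Hence this step is a pushout of $\partial\Gamma^n\to\Gamma^n$.

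Conversely, such a pushout adds exactly one free orbit of nondegenerate elements. Normality passes to transfinite composites and retracts. ∎

**Lemma 3.2.** *Let $Y^\bullet$ be a cosimplicial Γ-set with each $Y^q$ normal. Suppose that the equalizer of $d^0,d^1:Y^0\to Y^1$ is $*$. Then the colimit-preserving functor $Y(-)$ from simplicial sets to Γ-sets with $Y(\Delta^q)=Y^q$ takes injections to normal injections.*

*Proof.* It suffices to show that $Y(\partial\Delta^q)\to Y^q$ is injective. This is clear for $q=0$. All cofaces are split injections.

For $q=1$, suppose $d^0a=d^1b$. Applying $s^0$ gives $a=b$, so $a=b=0$ by hypothesis.

For $q\ge2$, the cosimplicial identities show that $d^ia=d^jb$ with $i<j$ implies $a=d^{j-1}c$ and $b=d^ic$ for some $c$. To see this, apply $s^i$ if $j>i+1$, apply $s^{i-1}$ if $j=i+1>1$, and apply $s^1$ if $(i,j)=(0,1)$. These are exactly the identifications defining $Y(\partial\Delta^q)$. ∎

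### Smash products

View $f\in K^n$ as a pointed map $\langle n\rangle\to K$. Its *kernel* $\ker f$ is an equivalence relation on $\langle n\rangle$. For such a relation $R$, let $\Gamma_R\subset\Gamma^n$ consist of the tuples with $\ker f\supseteq R$. This subobject is represented by $\langle n\rangle/R$. A tuple $f$ generates $\Gamma_{\ker f}$, so membership in any subobject of $\Gamma^n$ depends only on the kernel.

**Lemma 3.3.**

1. *Smashing with any Γ-set takes normal injections to injections.*
2. *For $B\subset\Gamma^n$, the map $(\partial\Gamma^k\to\Gamma^k)\,\square\,(B\to\Gamma^n)$ is injective. Its image in $\Gamma^{kn}$ consists of the $k\times n$ matrices that have a zero row, or two equal rows, or whose tuple of columns lies in $B$.*

*Proof.* Let $F$ be a colimit-preserving functor from Γ-sets to pointed sets. Choose a total order on $\langle n\rangle$ with $0$ least. Let $r_R:\langle n\rangle\to\langle n\rangle$ send each element to the least member of its $R$-class. Precomposition with $r_R$ retracts $\Gamma^n$ onto $\Gamma_R$. So $F(\Gamma_R)$ is the fixed set of $r_R$ in $F(\Gamma^n)$, whichever order was chosen.

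We claim that
$$F(\Gamma_R)\cap F(\Gamma_{R'})=F(\Gamma_{R\vee R'}).$$
Choose a root in each $(R\vee R')$-class, with $0$ among the roots. Order the elements by their distance from the root in the graph $R\cup R'$. Every element other than a root is then decreased by $r_R$ or by $r_{R'}$. So a high power of $r_Rr_{R'}$ equals $r_{R\vee R'}$, which proves the claim.

It follows that each $y\in F(\Gamma^n)$ has a largest relation $R_y$ with $y\in F(\Gamma_{R_y})$. Hence, for $A\subset\Gamma^n$, the map
$$\operatorname{colim}_{\Gamma_R\subset A}F(\Gamma_R)\to F(\Gamma^n)$$
is injective, with image $\{y:\Gamma_{R_y}\subset A\}$. Taking $F$ to be an evaluation functor shows that $A=\operatorname{colim}_{\Gamma_R\subset A}\Gamma_R$. For general $F$ we conclude that
$$F(A)=\{y\in F(\Gamma^n):\Gamma_{R_y}\subset A\}.\tag{3.1}$$

For (1), apply (3.1) to $F=(-\wedge X)(K)$ and $A=\partial\Gamma^n$, and use Lemma 3.1.

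For (2), formula (2.1) identifies $(\Gamma^k\wedge B)(K)=B(K^k)$ with the matrices whose tuple of columns lies in $B$. For $F=(-\wedge B)(K)$ and such a matrix $y$, the relation $R_y$ is the kernel of its tuple of rows. So by (3.1), $\partial\Gamma^k\wedge B$ consists of those matrices in $\Gamma^k\wedge B$ with a zero row or two equal rows. The same holds with $\Gamma^n$ in place of $B$. Therefore
$$\partial\Gamma^k\wedge B=(\partial\Gamma^k\wedge\Gamma^n)\cap(\Gamma^k\wedge B),$$
and the pushout is the stated union. ∎

### Anodyne maps

Call a map *inner anodyne* if it lies in the saturated class generated by the inner horn inclusions. Call a subobject $D\subset\Gamma^m\times\Gamma^n$ *split* if it contains $\Gamma^m\vee\Gamma^n$ and membership of $(f,g)$ in $D$ depends only on the pair $(\ker f,\ker g)$.

**Lemma 3.4.** *An inclusion $D\subset D'$ of split subobjects of $\Gamma^m\times\Gamma^n$ is a finite composite of pushouts of inner horn inclusions $\Lambda^{a,b}\to\Gamma^{a+b}$. If $D'\ne\Gamma^m\times\Gamma^n$, only horns with $a+b<m+n$ occur.*

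*Proof.* Choose a maximal pair of kernels $(R,R')$ among the elements of $D'\setminus D$. Neither relation is the total relation, because $D$ contains the wedge. So $\Gamma_R\times\Gamma_{R'}\cong\Gamma^a\times\Gamma^b$ with $a,b\ge1$.

The generator of this subobject has kernels $(R,R')$, so the subobject lies in $D'$. By maximality, it meets $D$ in exactly the elements with a strictly larger pair of kernels. These form $\Lambda^{a,b}$. So $D\to D\cup(\Gamma_R\times\Gamma_{R'})$ is a pushout of this horn inclusion. Its target is split, and we repeat.

Finally, $a+b=m+n$ only when $\Gamma_R\times\Gamma_{R'}$ is the whole product. ∎

**Proposition 3.5.**

1. *If $i$ and $j$ are normal injections, then so is $i\,\square\,j$. If in addition $j$ is inner anodyne, then so is $i\,\square\,j$.*
2. *Inner anodyne maps are special equivalences.*

*Proof.* It suffices to treat generators. The first assertion follows from Lemma 3.3(2).

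Next take $i:\partial\Gamma^k\to\Gamma^k$ and $j:\Lambda^{m,n}\to\Gamma^{m+n}$. Write a $k\times(m+n)$ matrix as $(f\,|\,g)\in\Gamma^{km}\times\Gamma^{kn}$. It lies in the domain of $i\,\square\,j$ exactly when one of the following holds:

- $f$ has a zero column or two equal columns;
- $g$ has a zero column or two equal columns;
- $(f\,|\,g)$ has a zero row or two equal rows.

None of these conditions compares an entry of $f$ with an entry of $g$. One of them holds whenever $f=0$ or $g=0$. So the domain is split, and Lemma 3.4 proves (1).

For (2), induct on $m+n$. By Lemma 3.4, $\Gamma^m\vee\Gamma^n\to\Lambda^{m,n}$ is built from smaller horns, so it is a special equivalence. The composite $\Gamma^m\vee\Gamma^n\to\Gamma^{m+n}$ is one by definition. Apply two-out-of-three. ∎

## 4. Discretization

Define
$$C^q(K)=\{(x_0,\dots,x_q)\in K^{q+1}\}\big/\{x_0=0\}.$$
We always use the convention $x_{q+1}=0$. A monotone map $\theta:[p]\to[q]$ acts by
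$$(\theta_*x)_j=x_{\min\{i\,:\,\theta(i)\ge j\}},$$
where the minimum of the empty set is $p+1$. This makes $C^\bullet$ a cosimplicial Γ-set with $C^0=\Gamma^1$. It is an analogue of the one-sided mapping spaces of [HTT, §1.2.2].

The image of $d^j$ in $C^q$ is $\{x_j=x_{j+1}\}$. In particular, the two maps $C^0\to C^1$ are $\iota_0(x)=(x,0)$ and $\iota_1(x)=(x,x)$. So Lemma 3.2 applies to $C^\bullet$.

Moreover,
$$C(\Lambda^q_k)\to C^q\ \text{ is inner anodyne for } 0\le k<q.\tag{4.1}$$
Indeed, this map is a pushout of the inclusion
$$D=\{x_0=0\}\cup\bigcup_{0\le j\le q,\ j\ne k}\{x_j=x_{j+1}\}\ \subset\ \Gamma^{q+1}.$$
The subobject $D$ is split for the blocks $(x_0,\dots,x_k)$ and $(x_{k+1},\dots,x_q)$. No condition compares the two blocks, and the conditions $x_0=0$ and $x_q=0$ cover the wedge.

For a Γ-set $X$, define a Γ-space $SX$ using the internal hom:
$$(SX)_q=\underline{\operatorname{Hom}}(C^q,X).$$
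Then $(SX)_0=X$. For a Γ-set $A$ and a simplicial set $L$, we have
$$\operatorname{Hom}\big(L,\operatorname{Map}(A,SX)\big)=\operatorname{Hom}(A\wedge C(L),X).\tag{4.2}$$

**Proposition 4.1.** *If $X$ is inner-Kan, then $SX$ is strictly fibrant and special. If $X$ is Kan, then $SX$ is very special. If $p:X\to Y$ is an inner fibration between inner-Kan Γ-sets, then $Sp$ is a strict fibration.*

*Proof.* We use Joyal's theorem that a left fibration over a Kan complex is a Kan fibration [HTT, 2.1.3.3].

Let $A\to B$ be a normal injection and $p:X\to Y$ an inner fibration. By (4.1), (4.2) and Proposition 3.5(1), the map
$$\operatorname{Map}(B,SX)\to\operatorname{Map}(A,SX)\times_{\operatorname{Map}(A,SY)}\operatorname{Map}(B,SY)\tag{4.3}$$
is a left fibration.

First take $A=Y=*$. This shows that $\operatorname{Map}(B,SX)$ is a Kan complex for normal $B$ and inner-Kan $X$. Next take $Y=*$ and $A\to B$ in $I$. This shows that $SX$ is strictly fibrant. Finally, let $X$ and $Y$ be inner-Kan and $A\to B$ in $I$. The target of (4.3) is now a Kan complex, so (4.3) is a Kan fibration. Thus $Sp$ is a strict fibration.

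The map $\Gamma^m\vee\Gamma^n\to\Gamma^{m+n}$ is inner anodyne by Lemma 3.4. So is its pushout-product with $C(\partial\Delta^q)\to C^q$. Hence $SX\langle m+n\rangle\to SX\langle m\rangle\times SX\langle n\rangle$ is a trivial Kan fibration.

If $X$ is Kan and $a\in X\langle1\rangle$, an outer horn filler gives an element of $X\langle2\rangle$ with first projection $a$ and sum $0$. So the commutative monoid $\pi_0SX\langle1\rangle$ is a group. ∎

**Proposition 4.2.** *For every Γ-set $X$, the map $X\to SX$ is a special equivalence.*

*Proof.* We first show that $Y\wedge C^1$ is a cylinder on any Γ-set $Y$. Consider the injection
$$Y\vee Y\to Y\wedge\Gamma^2$$
induced by the two axes. For $Y=\Gamma^n$ it is $\Gamma^n\vee\Gamma^n\to\Gamma^n\times\Gamma^n$, which is a special equivalence.

As functors of a Γ-space $Y$, both sides preserve wedges. By (2.1) they also preserve levelwise equivalences. The cotriple resolution gives a levelwise equivalence to $Y$ from a Γ-space that is a wedge of representables in each simplicial degree. The closure properties in §2 now show that the injection is a special equivalence for every $Y$.

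The map $Y\wedge\iota_0$ is a pushout of this injection, so it is a special equivalence. Hence so is the projection $Y\wedge C^1\to Y$. Both $Y\wedge\iota_0$ and $Y\wedge\iota_1$ are sections of this projection. They therefore agree in the homotopy category of the special model structure on Γ-spaces.

Now let $\pi:C^q\to C^0$ be $x\mapsto x_0$, and let $v:C^0\to C^q$ be $x\mapsto(x,0,\dots,0)$. Then $\pi v=\mathrm{id}$.

The set $(C^q\wedge C^1)(K)$ consists of pairs $(x;y)\in K^{q+1}\times K^{q+1}$, with the subsets $\{x_0=y_0=0\}$ and $\{x=0\}$ collapsed. So the formula
$$h(x;y)=(x_0,y_1,\dots,y_q)$$
defines a map $h:C^q\wedge C^1\to C^q$. It restricts to $v\pi$ along $\iota_0$, where $y=0$. It restricts to the identity along $\iota_1$, where $y=x$.

Put $Y=(SX)_q$. By adjunction, $h$ gives a map $Y\wedge C^1\to Y$ whose two ends are $\pi^*v^*$ and the identity. Thus $\pi^*:X\to(SX)_q$ is invertible in the homotopy category, and so it is a special equivalence. This holds for every $q$, so $X\to SX$ is a special equivalence. ∎

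**Proposition 4.3.** *A map $p:X\to Y$ of Γ-sets with the right lifting property against $I$ is both a special equivalence and a conn-equivalence.*

*Proof.* The maps $\Gamma^n\wedge C(\partial\Delta^q)\to\Gamma^n\wedge C^q$ are normal. By (4.2), $Sp$ is levelwise a trivial Kan fibration. So $p$ is a special equivalence by Proposition 4.2.

Let $K$ be a finite connected pointed simplicial set. Consider the cosimplicial Γ-set $q\mapsto\operatorname{Hom}_*(K_q,-)$. It is representable in each degree, and maps from it to $X$ form the simplicial set $X(K)$. The equalizer of its first two cofaces is $\operatorname{Hom}_*(\pi_0K,-)=*$. By Lemma 3.2 and adjunction, $X(K)\to Y(K)$ is a trivial Kan fibration.

A general connected $K$ is the filtered union of its finite connected pointed subcomplexes, so the result follows. ∎

**Theorem 4.4 (Discretization).** *If $Z$ is a strictly fibrant Γ-space, then $Z_0\to Z$ is both a special equivalence and a conn-equivalence.*

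*Proof.* The Kan fibration $\operatorname{Map}(\Gamma^n,Z)\to\operatorname{Map}(\partial\Gamma^n,Z)$ has the right lifting property against a vertex $\Delta^0\to\Delta^q$. Equivalently, the vertex map $Z_q\to Z_0$ has the right lifting property against $I$.

By Proposition 4.3 this map is an equivalence of both kinds. Hence so is its section, the degeneracy $Z_0\to Z_q$. These degeneracies are the components of $Z_0\to Z$. ∎

## 5. Proof of Theorem A

Let $W$ be the class of special equivalences of Γ-sets, or the class of stable equivalences of Γ-sets.

**Existence.** We use Smith's theorem [Be, Theorem 1.7]. On a locally presentable category, a set $I$ and a class $W$ determine a combinatorial model structure provided that:

- $W$ is accessible and accessibly embedded, is closed under retracts, and satisfies two-out-of-three;
- maps with the right lifting property against $I$ lie in $W$;
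- $\operatorname{cof}(I)\cap W$ is closed under pushouts and transfinite composition.

The first condition holds because $W$ is the preimage of the weak equivalences of a combinatorial model category under a colimit-preserving functor [HTT, §A.2.6]. The second is Proposition 4.3. The third holds because the inclusion into Γ-spaces preserves colimits and takes $\operatorname{cof}(I)\cap W$ to trivial cofibrations.

The model structure is left proper because pushouts along injections are homotopy pushouts.

**Quillen equivalence.** The inclusion is left Quillen, and it preserves and reflects all weak equivalences. For fibrant $Z$, the counit $Z_0\to Z$ is a weak equivalence by Theorem 4.4. So the adjunction is a Quillen equivalence.

**Fibrant objects and fibrations.** Inner horn inclusions are trivial cofibrations by Proposition 3.5(2). In the stable structure, so is the outer horn inclusion. Hence fibrations are inner fibrations, and fibrant objects are inner-Kan or Kan, respectively.

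Conversely, let $p:X\to Y$ be an inner fibration between inner-Kan Γ-sets, or between Kan Γ-sets in the stable case. By Proposition 4.1, $Sp$ is a strict fibration between fibrant objects of the localized structure on Γ-spaces. So it is a fibration there. The functor $(-)_0$ is right Quillen, so $p=(Sp)_0$ is a fibration. Taking $Y=*$ identifies the fibrant objects.

**Monoidal structure.** The unit is cofibrant, and pushout-products of cofibrations are cofibrations by Proposition 3.5(1).

That proposition also shows that $\Gamma^k\wedge-$ is left Quillen for the strict structure on Γ-spaces. Its right adjoint $Z\mapsto Z(\langle k\rangle\wedge-)$ preserves special and very special objects. So $\Gamma^k\wedge-$ is left Quillen for both localizations. By (2.1) it also preserves levelwise equivalences. It therefore preserves all weak equivalences.

It follows that $A\wedge-$ preserves $W$ for every finite $I$-cell complex $A$. To see this, induct on the dimension and the number of cells. The pushouts that occur are along injections by Lemma 3.3(1), so they are homotopy pushouts.

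If $f$ is a trivial cofibration, then $\partial\Gamma^k\wedge f$ and $\Gamma^k\wedge f$ are therefore trivial cofibrations. By two-out-of-three, so is $(\partial\Gamma^k\to\Gamma^k)\,\square\,f$. This proves the pushout-product axiom. The inclusion is strong symmetric monoidal because Γ-spaces are smashed degreewise. ∎

**Remark.** Watson's ambient category contains all presheaves on Γ, although his inner-Kan objects satisfy $X\langle0\rangle=*$. Theorem A extends to that category as follows.

Every presheaf is a disjoint union $\coprod_{v\in X\langle0\rangle}X_v$ of Γ-sets in our sense. Define weak equivalences by the reflection $X\mapsto\bigvee_vX_v$. Add $\emptyset\to*$ and $*\sqcup*\to*$ to both generating sets. The maps with the resulting lifting properties are those that are bijective at $\langle0\rangle$ and are fibrations, respectively trivial fibrations, on each $X_v$.

Since $W$ is closed under wedges and retracts, the recognition theorem [Hi, 11.3.1] applies. It gives a Quillen equivalent model structure with the same fibrant objects.

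## 6. Proof of Theorem B

We first construct a natural levelwise equivalence of $P$-algebras $R\to R^f$ with $R^f$ strictly fibrant.

Apply the small object argument to the free $P$-algebra maps on $J$. We must show that a pushout $R\to R'$ of the free map on $f\in J$ is a levelwise equivalence.

By the standard filtration [Ha, Proposition 7.32], the underlying map of $R\to R'$ is a countable composite of pushouts of maps
$$Y_n\wedge_{\Sigma_n}f^{\square n},\qquad n\ge1,$$
where $Y_n$ is a Γ-space with a $\Sigma_n$-action.

Write $f=i\,\square\,j_+$, with $i\in I$ and $j$ a simplicial horn inclusion. At each level, $Y_n\wedge f^{\square n}$ has the form $u\,\square\,(j^{\square n})_+$, where $u$ is the corresponding level of $Y_n\wedge i^{\square n}$. The map $u$ is injective by Proposition 3.5(1) and Lemma 3.3(1).

Let $H\le\Sigma_n$ have $r$ orbits on $\{1,\dots,n\}$. On $H$-fixed points our map is $u^H\,\square\,(j^{\square r})_+$, which is anodyne. By the equivariant Whitehead theorem, the map on $\Sigma_n$-orbits is a weak equivalence. It is also injective. So $R\to R'$ is levelwise anodyne, as required.

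Put $DR=(R^f)_0$. This is a $P$-algebra in Γ-sets. By Theorem 4.4 we have natural special equivalences of $P$-algebras
$$DR\to R^f\leftarrow R.$$
Hence $D$ preserves both classes of weak equivalences. When $R$ is discrete, $R\to R^f$ factors through a natural special equivalence $R\to DR$. So $D$ is inverse to the inclusion after localization.

For the associative operad, the algebras in Γ-spaces with stable equivalences model connective ring spectra [S1, MMSS]. This gives the last assertion. ∎

The theorem also applies to commutative Γ-rings. These do not model all connective $E_\infty$-rings [La], but Theorem B shows that discreteness imposes no further restriction.

## 7. Algebraic theories: proof of Theorem C

A *pointed theory* is a monad $T$ on pointed sets that preserves filtered colimits and satisfies $T(*)=*$. These are the free-algebra monads of pointed varieties.

A *pointed simplicial theory* is a simplicial object in pointed theories. It has an underlying Γ-space, and it acts degreewise as a monad on pointed simplicial sets. Its algebras form a model category in which weak equivalences and fibrations are detected on underlying simplicial sets [S2, Theorem 3.1]. Colimits of algebras are formed degreewise. Filtered colimits of algebras and of theories are computed on underlying sets.

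**Lemma 7.1.** *Let $T\to U$ be a map of pointed simplicial theories that is a conn-equivalence. Then restriction is an equivalence from the homotopy theory of connected $U$-algebras to that of connected $T$-algebras.*

*Proof.* We use May's two-sided bar construction [Ma]. For a connected $T$-algebra $M$, let $B(U,T,M)$ be the diagonal of $n\mapsto UT^nM$. It is a connected $U$-algebra, and this construction preserves weak equivalences.

There are natural maps of $T$-algebras
$$M\leftarrow B(T,T,M)\to B(U,T,M).$$
The first is a weak equivalence by the extra degeneracy. The second is one because each $T^nM$ is connected.

If $M$ is a $U$-algebra, there is a natural $U$-map $B(U,T,M)\to M$. Its composite with the second map above is the first. So it too is a weak equivalence. ∎

To apply Theorem 4.4, we need strictly fibrant replacements of theories. For this we analyse what happens when operations are adjoined.

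Let $A\subset B$ be Γ-spaces and $\alpha:A\to T$ a map. Define a theory $T[B]$ degreewise. An algebra over $T[B]_q$ is a $T_q$-algebra $M$ with a pointed map $B_q(M)\to M$ extending
$$A_q(M)\to T_q(M)\to M.$$
These algebras form a pointed variety, with one new $n$-ary operation for each element of $B_q\langle n\rangle$. A map of theories $T[B]\to U$ is a map $T\to U$ together with an extension of $A\to U$ over $B$.

**Lemma 7.2.** *For a pointed simplicial set $K$, the free algebra $T[B](K)$ is the colimit of a sequence of injective $T$-algebra maps*
$$*=M_{-1}\to M_0=T(K)\to M_1\to\cdots.$$
*For $i\ge0$, the map $M_i\to M_{i+1}$ is a pushout of $T(P_i)\to T(B(M_i))$, where*
$$P_i=A(M_i)\cup B(M_{i-1})\subset B(M_i).$$

*Proof.* Work in one simplicial degree. Suppose we have constructed an injective homomorphism $M_{i-1}\to M_i$ and a map $\beta_{i-1}:B(M_{i-1})\to M_i$ agreeing with $\alpha$ on $A(M_{i-1})$. For $i=0$ the map $\beta_{-1}$ is trivial.

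The injection $M_{i-1}\to M_i$ has a retraction as a map of pointed sets. Applying it shows that
$$A(M_i)\cap B(M_{i-1})=A(M_{i-1}).$$
So $\alpha$ and $\beta_{i-1}$ together define a map $P_i\to M_i$. Form the stated pushout $M_{i+1}$. It comes with a map $\beta_i:B(M_i)\to M_{i+1}$.

The algebra $M_{i+1}$ is the coproduct of $M_i$ with a free algebra. Sending the new generators to $0$ retracts it onto $M_i$. So $M_i\to M_{i+1}$ is injective, and the construction continues.

Since $B$ preserves filtered colimits, the maps $\beta_i$ make $\operatorname{colim}M_i$ a $T[B]$-algebra.

Let $(N,\beta_N)$ be any $T[B]$-algebra. A $T$-map $h:M_i\to N$ compatible with $\beta_{i-1}$ has a unique extension to $M_{i+1}$ compatible with $\beta_i$. This extension is determined by $\beta_N\circ B(h)$ on $B(M_i)$. So every pointed map $K\to N$ extends uniquely to a $T[B]$-map on the colimit. ∎

**Proposition 7.3.** *Every pointed simplicial theory $T$ admits a natural levelwise equivalence of theories $T\to T^f$ such that the Γ-space $T^f$ is strictly fibrant.*

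*Proof.* Let $A\to B$ be a wedge of maps in $J$, with one summand for each map from the domain of a member of $J$ to $T$. Let $\alpha:A\to T$ be the resulting map.

In Lemma 7.2, the inclusion $P_i\to B(M_i)$ is then a wedge of maps
$$\big(\partial\Gamma^n(M_i)\cup M_{i-1}^{\,n}\to M_i^{\,n}\big)\ \square\ (\Lambda^q_k\to\Delta^q)_+ .$$
These are anodyne. So each $M_i\to M_{i+1}$, for $i\ge 0$, is a trivial cofibration of $T$-algebras. Hence $T\to T[B]$ is a levelwise equivalence.

Iterate this construction countably often and let $T^f$ be the colimit. The domains of the maps in $J$ are finitely presentable, so $T^f$ is strictly fibrant. ∎

**Proof of Theorem C.** The vertices $(T^f)_0$ form an ordinary pointed theory. Let $\mathcal V$ be its variety. By Proposition 7.3 and Theorem 4.4, both maps of theories in
$$(T^f)_0\to T^f\leftarrow T$$
are conn-equivalences. Apply Lemma 7.1 twice. Restriction does not change underlying spaces, so the general statement follows.

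For $n$-fold loop spaces, take May's monad for the singular complex of the little $n$-cubes operad. For $n=\infty$, take the Barratt–Eccles monad. These are pointed simplicial theories whose connected algebras model connected $n$-fold loop spaces [Ma; BE; HA, §5.2.6].

For a connective ring spectrum $R$, use the model category of $R$-modules of [EKMM], in which every object is fibrant. Let $F$ be a cofibrant model of the free module of rank one. The finite wedges of $F$ define a pointed simplicial theory with
$$T\langle n\rangle=\operatorname{Map}_R\big(F,\textstyle\bigvee_nF\big).$$
By [Ba], its strict algebras model product-preserving presheaves of spaces on the finitely generated free $R$-modules. These presheaves are the connective $R$-modules [HA, §7.2.2]. The connected algebras correspond to the $1$-connective modules. ∎

## 8. Proof of Theorem D

We first define $\mathbf E$ precisely. Let $T^0=\Gamma^1$ be the theory of pointed sets. Given $T^r$, let
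$$A=\bigvee\Lambda^{m,n}\ \subset\ B=\bigvee\Gamma^{m+n},$$
with one summand for each map from an inner horn to $T^r$. Put $T^{r+1}=T^r[B]$ and $\mathbf E=\operatorname{colim}_rT^r$. This is an ordinary pointed theory. Horns are finitely presentable, so its underlying Γ-set is inner-Kan.

**Lemma 8.1.** *Let $M$ be a cofibrant simplicial algebra over a pointed theory $T$. Let $P\subset Q$ be an $s$-connected pair of connected pointed simplicial sets, with $s\ge1$, and let $P\to M$ be a pointed map. Then $M\to M\amalg_{T(P)}T(Q)$ is an isomorphism on $\pi_j$ for $j<s$.*

*Proof.* The three algebras are cofibrant and $T(P)\to T(Q)$ is a cofibration. So the pushout is a homotopy pushout.

We may therefore assume that $M$ is fibrant, and replace the pair by $\operatorname{Sing}|P|\subset\operatorname{Sing}|Q|$. We may then replace $\operatorname{Sing}|Q|$ by the weakly equivalent Eilenberg subcomplex of simplices whose $s$-skeleton lies in $\operatorname{Sing}|P|$.

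Now $P\to Q$ is bijective in degrees at most $s$. Hence so is the map from $M$ to the pushout. ∎

**Lemma 8.2.** *The unit $\Gamma^1\to\mathbf E$ is a stable equivalence.*

*Proof.* It suffices to treat $T^r\to T^{r+1}$. Apply Lemma 7.2 with $K=\Delta^k/\partial\Delta^k$ and $k\ge2$. The algebras $M_i$ are cofibrant. They have a single simplex in each degree below $k$, and so does the value of any Γ-set on them.

It follows that
$$B(M_i)/A(M_i)=\bigvee\,(\Gamma^m/\partial\Gamma^m)(M_i)\wedge(\Gamma^n/\partial\Gamma^n)(M_i)$$
is $(2k-1)$-connected. The space $B(M_i)/P_i$ is the cofibre of the inclusion of the $(i-1)$st of these spaces in the $i$th. So it is also $(2k-1)$-connected.

Both $P_i$ and $B(M_i)$ are simply connected. By the relative Hurewicz theorem, the pair $P_i\subset B(M_i)$ is $(2k-1)$-connected.

By Lemma 8.1, $T^r(S^k)\to T^{r+1}(S^k)$ is an isomorphism on $\pi_j$ for $j<2k-1$. Letting $k\to\infty$ proves the claim. ∎

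**Lemma 8.3.** *A stable equivalence between inner-Kan Γ-sets is a conn-equivalence.*

*Proof.* For inner-Kan $X$, the map $X\to SX$ is a conn-equivalence to a special Γ-space, by Proposition 4.1 and Theorem 4.4. So it suffices to treat a stable equivalence $Z\to Z'$ of special Γ-spaces.

For connected $K$, the Γ-space $Z(K\wedge-)$ is special and levelwise connected, hence very special. By [BF, 4.1 and 4.2], its spectrum is an Ω-spectrum with zeroth space $Z(K)$. This spectrum is naturally stably equivalent to the smash product of $K$ with the spectrum of $Z$. A stable equivalence of Ω-spectra is a weak equivalence on zeroth spaces, so $Z(K)\to Z'(K)$ is a weak equivalence. ∎

**Proof of Theorem D.** Let $\mathcal Q$ be the Barratt–Eccles theory [BE]. The space $\mathcal Q\langle n\rangle$ is equivalent to the nerve of the groupoid of finite sets over $\{1,\dots,n\}$, so $\mathcal Q$ is special. The unit $\Gamma^1\to\mathcal Q$ is a stable equivalence by the Barratt–Priddy–Quillen theorem [Se, BE].

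The Γ-space $\mathcal Q^f$ is fibrant in the special model structure. So the ordinary theory $(\mathcal Q^f)_0$ is inner-Kan by Theorem A. Choosing horn fillers at each stage of the construction of $\mathbf E$ gives a map of theories
$$\mathbf E\to(\mathcal Q^f)_0.$$
This map is a stable equivalence by Lemma 8.2, Theorem 4.4 and two-out-of-three. It is then a conn-equivalence by Lemma 8.3.

All the maps of theories in
$$\mathbf E\to(\mathcal Q^f)_0\to\mathcal Q^f\leftarrow\mathcal Q$$
are therefore conn-equivalences. Lemma 7.1 identifies the homotopy theories of connected $\mathbf E$-algebras and connected $\mathcal Q$-algebras, compatibly with underlying spaces. Connected $\mathcal Q$-algebras model $1$-connective spectra through $\Omega^\infty$, which completes the proof. ∎

## 9. Two further conjectures of Watson

Watson conjectured that $X(S^1)$ is a quasi-category whenever $X$ is inner-Kan. This follows from Lemma 3.4.

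The cosimplicial Γ-set representing $X(S^1)$ is $q\mapsto\Gamma^q$. With the convention $x_0=x_{q+1}=0$, its $j$th coface has image $\{x_j=x_{j+1}\}$. By Lemma 3.2, the horn $\Lambda^q_k$ corresponds to the union of these images over $j\ne k$. For $0<k<q$, this union is split for the blocks $(x_1,\dots,x_k)$ and $(x_{k+1},\dots,x_q)$. So its inclusion is inner anodyne.

Watson also conjectured that $X$ is Kan exactly when $|X(S^1)|$ is an infinite loop space. The forward implication holds, even for inner-Kan $X$, by the proof of Lemma 8.3. The converse fails for $X=\Gamma^1$, where $|X(S^1)|=S^1$.

The same conjecture predicts that, for a connected infinite loop space $Y$, the Γ-set of pointed maps $(S^1)^n\to Y$ is Kan. This fails for $Y=K(\mathbb Z,2)$. Put $L=|\Lambda^{1,2}(S^1)|\subset(S^1)^3$. Then $(S^1)^3/L\cong S^3\vee S^3$, so the map
$$\mathbb Z^2=H^3((S^1)^3,L)\to H^3((S^1)^3)=\mathbb Z$$
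has nonzero kernel. Hence some class in $H^2(L)$ does not extend to the torus, and the corresponding horn has no filler.

Watson's conjectures on $\Theta_n$-sets and on complicial Γ-sets are not addressed here.
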